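\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}
\def\wh{\widehat}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\vphi{\varphi}
\def\ga{\gamma}
\def\De{\Delta}
\def\X{\mathcal{X}}
\def\B{\mathcal{B}}
\def\Bo{\mathcal{B}_0}
\def\LL{\mathcal{L}}
\def\U{\mathcal{U}}
\def\F{\mathcal{F}}
\def\rc{\mathrm{r}_{\mathrm{c}}}
\def\rt{\mathrm{r}_{\mathrm{t}}}
\def\ii{\mathrm{i}}

\begin{document}

\begin{frontmatter}

\title{An exact formula and sharp Z-transform estimates for time-varying stability radii of Volterra difference systems}
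\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Structured stability radii of Volterra difference systems of convolution type are studied in arbitrary complex Banach spaces. Braverman and Karabash estimated the time-varying radius $\rt$ from above by the time-invariant radius $\rc$, which is given by the Z-transform, and from below through the $\ell^q$-norms of the input-output operator. They showed that the estimates are exact in Hilbert spaces. We obtain an exact variational formula for $\rt$ in all Banach spaces. Its truncation to $N$ time steps has an explicit dimension-free error of the optimal order $1/N$. Periodic disturbances of rank one suffice to determine $\rt$, with no compactness assumptions. We also prove that, for any given output and input spaces, the supremum of $\rc/\rt$ over all systems equals the product of their Fourier type 2 constants. In particular, the Z-transform formula for $\rt$ holds for all systems if and only if both spaces are Hilbert. For unstructured perturbations in fading phase spaces of the $\ell^p$ type over Hilbert spaces, it holds for all systems if and only if $p\le 2$. An example shows that the two earlier estimates can simultaneously miss $\rt$ by arbitrarily large factors.
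\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper determines how large a time-varying disturbance $\De(\cdot)$ must be to destroy the uniform exponential (UE) stability of the convolution system
\begin{equation}\label{e K}
x(n+1)=\sum_{j=0}^{+\infty}K(j)x(n-j),\quad n\ge0,
\end{equation}
in a complex Banach space $\X$. The perturbed system has the form
\begin{equation}\label{e per}
x(n+1)=\sum_{j=0}^{+\infty}K(j)x(n-j)+D\,\De(n)\,Ex_n,\quad n\ge0 .
\end{equation}
Here the prehistory $x_n=\{x(n+m)\}_{m\le0}$ lies in a phase space $\B$, the operator $E$ maps $\B$ to an \emph{output space} $\U_1$, and $D$ maps an \emph{input space} $\U_2$ to $\X$. The infimum of $\sup_n\|\De(n)\|$ over all destabilizing disturbances is \emph{the time-varying stability radius} $\rt$. Restriction to constant disturbances gives the radius $\rc$.

Building on the first order theory of Wirth and Hinrichsen \cite{WH94}, Braverman and Karabash \cite{BK} proved that
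\begin{equation}\label{e BK}
\Bigl(\max_{|\zeta|=1}\|\wh E(\zeta)[I-\zeta\wh K(\zeta)]^{-1}D\|\Bigr)^{-1}
=\rc\ \ge\ \rt\ \ge\ \|L_K\|^{-1}_{\ell^q(\U_2)\to\ell^q(\U_1)},\qquad 1\le q\le\infty,
\end{equation}
where $L_K$ is the input-output operator. They obtained equalities when $q=2$ and $\X,\U_1,\U_2$ are Hilbert spaces. For other spaces, (\ref{e BK}) leaves undetermined both the value of $\rt$ and the possible size of the gap between $\rt$ and $\rc$.

For continuous time systems in Banach spaces, analogous estimates are due to Clark, Latushkin, Montgomery-Smith, and Randolph \cite{CLMR}, who showed by examples that their inequalities can be strict. Further lower bounds of the input-output type are given in \cite{SS04,S10}. Jacob's formula \cite{J98} concerns the wider class of dynamical disturbances, which have memory. For finite-dimensional first order systems, $\rt$ can be studied through the joint spectral radius \cite{W98}, and the theorem of Berger and Wang \cite{BW92} reduces this radius to periodic products. That theorem fails in infinite dimensions \cite{G95}, where a term measuring noncompactness has to be added, see \cite{M12}.

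\emph{The following results are obtained below.}
\begin{itemize}
\item The two-sided estimate (\ref{e BK}) is replaced by \emph{an exact formula for $\rt$ in arbitrary Banach spaces} (Theorem \ref{t exact}). The formula is variational and involves only finite input sequences. Inputs of length $N$ give $\rt$ up to an explicit error $O(1/N)$. Periodic disturbances of rank one already produce the radius $\rt$.

\item For every pair $\U_1,\U_2$, we find \emph{the best constant comparing $\rt$ with the Z-transform formula}:
\begin{equation}\label{e sup}
\sup\ \rc/\rt=\Phi(\U_1)\,\Phi(\U_2).
\end{equation}
The supremum is taken over all systems with these output and input spaces, and $\Phi$ is the Fourier type 2 constant (Theorem \ref{t sharp}). Hence $\rt=\rc$ for all systems exactly when $\U_1$ and $\U_2$ are Hilbert spaces.

\item For unstructured perturbations in $\B^{p,\ga}$ with Hilbert $\X$, the equality $\rt=\rc$ was proved in \cite{BK} for $p=2$. We extend it to $1\le p\le2$ and disprove it for every $p>2$ (Proposition \ref{p unstr}).

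\item Both inequalities in (\ref{e BK}) can lose arbitrarily large factors for one and the same system, even with the best choice of $q$ (Example \ref{ex gaps}).
\end{itemize}

The proof of the exact formula combines the classical rank-one construction of destabilizing disturbances \cite{HP86} with the three circles theorem and a finite-size criterion for exponential decay. Criteria of this kind are familiar in statistical mechanics \cite{S80}. In (\ref{e sup}), the inequality `$\le$' follows from (\ref{e BK}) and a standard Fourier multiplier estimate, cf. \cite{RV18}. The main work lies in the opposite inequality. A large norm of $L_K$ does not force instability, so we need signals that are almost extremal at \emph{every} time and at \emph{every} frequency. They are constructed in Proposition \ref{p flat}, using the cyclotomic tiling method of Wilson \cite{W72}.

Section \ref{s not} fixes the notation, and Section \ref{s main} states the two main theorems. Unstructured perturbations are treated in Section \ref{s unstr}. Section \ref{s proofs} contains the proofs of the main theorems, and Section \ref{s ex} gives a stability test and examples.

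\section{Notation and basic definitions}\label{s not}

\subsection{Phase spaces, stability radii, and the input-output operator}

All Banach spaces are complex and nonzero. We write $|\cdot|$ for norms of vectors, $\|\cdot\|$ for norms of operators, $\LL(\cdot,\cdot)$ for spaces of bounded operators, and $\TT$ for the unit circle. The space $\CC^d$ with the $\ell^p$-norm is denoted by $\ell^p_d$. The Z-transform of a sequence $u$ is $\wh u(\zeta)=\sum_{j\ge0}\zeta^ju(j)$.

We use the setting of \cite{BK}. The phase space $\B^{p,\ga}$ consists of the $\X$-valued sequences $\vphi=\{\vphi^{[m]}\}_{m\le0}$ for which $\{e^{\ga m}|\vphi^{[m]}|\}_{m\le 0}$ has a finite $\ell^p$-norm; this is the norm of $\vphi$. The subspace $\Bo^{\infty,\ga}\subset\B^{\infty,\ga}$ is defined by $e^{\ga m}|\vphi^{[m]}|\to0$. Let $D\in\LL(\U_2,\X)$ and $E\in\LL(\B,\U_1)$. By $E(j)\in\LL(\X,\U_1)$ we denote the restriction of $E$ to the coordinate with index $-j$. The series $\sum_jK(j)\vphi^{[-j]}$ is assumed to converge in norm and to define an operator in $\LL(\B,\X)$.

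System (\ref{e per}) is \emph{uniformly exponentially stable (UES)} if there are $C,\beta>0$ such that every solution starting at a time $\tau\ge0$ from $x_\tau\in\B$ satisfies $|x(n)|\le Ce^{-\beta(n-\tau)}|x_\tau|_\B$ for $n\ge\tau$. Put $|\De|_\infty=\sup_n\|\De(n)\|$ and
\[
\rt=\inf\{|\De|_\infty:\ \De(\cdot)\in\ell^\infty(\LL(\U_1,\U_2)),\ \text{(\ref{e per}) is not UES}\},\qquad \inf\varnothing=\infty .
\]
The radius $\rc$ is defined in the same way with constant $\De$. Our standing assumption is the following.
\begin{description}
\item[(A)] System (\ref{e K}) is UES. Either $\B$ is one of the spaces $\B^{p,\ga}$, $\Bo^{\infty,\ga}$ with $\ga>0$ and $1\le p\le\infty$, or $\B=\Bo^{\infty,0}$ and $\|E(j)\|$ decays exponentially.
\end{description}
If $\B=\Bo^{\infty,0}$, $D\ne0$, and the decay condition fails, then both radii vanish \cite[Proposition 4.5]{BK}.

Let $X_K(n)\psi$ be the solution of (\ref{e K}) with $x_0=\{\dots,0,0,\psi\}$. Put
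\[
g(j)=\sum_{i=0}^{j-1}E(i)X_K(j-1-i)D\quad(j\ge1),\qquad g(j)=0\quad(j\le0).
\]
Under (A), $X_K(\cdot)$, $E(\cdot)$, and $g(\cdot)$ decay exponentially. By \cite[Section 3]{BK}, for $|\zeta|\le1$,
\[
\wh X_K(\zeta)=[I-\zeta\wh K(\zeta)]^{-1},\qquad\text{and so}\qquad \wh g(\zeta)=\zeta\wh E(\zeta)[I-\zeta\wh K(\zeta)]^{-1}D .
\]
For bounded $v:\ZZ\to\U_2$, let $(g*v)(n)=\sum_{j\ge1}g(j)v(n-j)$. \emph{The input-output operator} is
\[
(L_Kv)(n)=\sum_{k=0}^{n-1}g(n-k)v(k),\qquad n\ge0 .
\]

\begin{theorem}[{\cite[Theorems 4.3 and 4.6]{BK}}]\label{t BK}
Under assumption (A), formula (\ref{e BK}) holds.
\end{theorem}

If $g=0$, both radii are infinite. From now on we assume $g\ne0$, so that $0<\rt\le\rc<\infty$.

We will often use the following form of the Hahn--Banach theorem.
\begin{description}
\item[(HB)] If $y\in\U_1$, $v\in\U_2$, and $|v|\le r|y|$, then $v=\De y$ for an operator $\De$ of rank at most one with $\|\De\|\le r$.
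\end{description}

\subsection{The Fourier type 2 constant}\label{ss Four}

Let $\ZZ_N=\ZZ/N\ZZ$. For a function $f$ from $\ZZ_N$ to a Banach space $\U$, put
\[
(\F f)(\xi)=\frac1{\sqrt N}\sum_{n\in\ZZ_N}e^{2\pi\ii n\xi/N}f(n),\qquad
|f|_2=\Bigl(\frac1N\sum_{n\in\ZZ_N}|f(n)|^2\Bigr)^{1/2},\qquad |f|_\infty=\max_n|f(n)| .
\]

\begin{definition}
The Fourier type 2 constant $\Phi(\U)\in[1,\infty]$ is the supremum of $|\F f|_2/|f|_2$ over all $N\ge1$ and all nonzero $f:\ZZ_N\to\U$.
\end{definition}

Since $(\F^2f)(n)=f(-n)$, the constant $\Phi(\U)$ is also the supremum of $|f|_2/|\F f|_2$.

On a product $\ZZ_{N_1}\times\dots\times\ZZ_{N_d}$, the transform $\F$ is applied in each variable. If the $N_i$ are pairwise coprime, the Chinese remainder theorem identifies this transform with the one on $\ZZ_{N_1\cdots N_d}$, up to permutations of the arguments of $f$ and of $\F f$. We use this identification freely. For odd $N$, the function $c_N(n)=e^{2\pi\ii n^2/N}$ satisfies, by the Gauss sum formula,
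\begin{equation}\label{e chirp}
|c_N(n)|=|(\F^{\pm1}c_N)(n)|=1\quad\text{for all }n\in\ZZ_N .
\end{equation}

\section{Main results: the time-varying radius in Banach spaces}\label{s main}

\subsection{An exact formula}

\begin{definition}
Let $r>0$ and $m\ge1$. A tuple $v(0),\dots,v(m)\in\U_2$ is called an \emph{$r$-chain of length $m$} if
\[
|v(m)|\ge|v(0)|>0\qquad\text{and}\qquad |v(n)|\le r\,|(L_Kv)(n)|\quad\text{for }1\le n\le m .
\]
By $s_N$ we denote the infimum of those $r$ for which there is an $r$-chain of length at most $N$.
\end{definition}

The number $s_N\in[0,\infty]$ depends only on $g(1),\dots,g(N)$ and does not increase with $N$.

\begin{theorem}\label{t exact}
Let (A) hold.

(i) The time-varying radius equals $\lim_{N\to\infty}s_N$. That is,
\begin{equation}\label{e exact}
\frac1{\rt}=\sup_{m\ge1}\ \sup_{\substack{v(0),\dots,v(m)\in\U_2\\ |v(m)|\ge|v(0)|>0}}\ \min_{\substack{1\le n\le m\\ v(n)\ne0}}\frac{|(L_Kv)(n)|}{|v(n)|}\,.
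\end{equation}

(ii) Let $\nu>0$ be such that $M:=\sum_{j\ge1}je^{\nu j}\|g(j)\|<\infty$. Then $M\rt>1$ and, for every $N\ge1$,
\begin{equation}\label{e rate}
\frac1{\ln(Ms_N)}\ \le\ \frac1{\ln(M\rt)}\ \le\ \frac1{\ln(Ms_N)}+\frac1{\nu N}\,,
\end{equation}
where $1/\ln\infty=0$. In particular, $0\le s_N-\rt=O(1/N)$.

(iii) For every $r>\rt$ there is a periodic disturbance with $|\De|_\infty\le r$ and $\operatorname{rank}\De(n)\le1$ for which (\ref{e per}) is not UES.
\end{theorem}

We prove this theorem in Section \ref{ss p exact}. Example \ref{ex rate} shows that the order $1/N$ cannot be improved.

\subsection{The best estimate in terms of the Z-transform}

\begin{theorem}\label{t sharp}
Let $\U_1$ and $\U_2$ be Banach spaces.

(i) Every system satisfying (A) obeys
\[
\rt\ \le\ \rc\ \le\ \Phi(\U_1)\Phi(\U_2)\,\rt .
\]

(ii) Let $0<A<\Phi(\U_1)\Phi(\U_2)$. Then there is a system with a finite-dimensional Hilbert space $\X$, with $K=0$, and with finitely many nonzero $E(j)$, for which $\rc\ge1$ and $\rt\le1/A$ in each of the phase spaces listed in (A).

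Thus (\ref{e sup}) holds, whether its right side is finite or infinite.
\end{theorem}

The proof occupies Sections \ref{ss flat} and \ref{ss p sharp}.

\begin{corollary}\label{c Hilb}
Fix $\U_1$ and $\U_2$, and consider all systems satisfying (A).

(i) The equality $\rt=\rc$ holds for all these systems if and only if $\U_1$ and $\U_2$ are Hilbert spaces.

(ii) The ratio $\rc/\rt$ is bounded if and only if $\U_1$ and $\U_2$ are isomorphic to Hilbert spaces.

(iii) If $\U_i=\ell^{p_i}_{d_i}$, $i=1,2$, then $\sup\rc/\rt=d_1^{|1/p_1-1/2|}\,d_2^{|1/p_2-1/2|}$.
\end{corollary}

\begin{proof}
(i) For a Hilbert space, $\Phi=1$ by Parseval's identity. Conversely, if $\Phi(\U)=1$, then $\F$ is an isometry. For $N=2$ this is the parallelogram law.

(ii) Clearly, $\Phi(\U)$ does not exceed the Banach--Mazur distance from $\U$ to a Hilbert space. Suppose $\Phi(\U)<\infty$. Passing to the limit in Riemann sums, we see that the $L^2(\TT,\U)$-norm of trigonometric polynomials $\sum a_s\zeta^s$ is equivalent to $(\sum|a_s|^2)^{1/2}$. By Kwapie\'n's theorem \cite{K72}, a space with this property is isomorphic to a Hilbert space.

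(iii) Comparison with the Euclidean norm gives $\Phi(\ell^p_d)\le d^{|1/p-1/2|}$. If $f:\ZZ_d\to\ell^p_d$ runs through the standard basis, then $|f|_2=1$ and $|\F f|_2=d^{1/p-1/2}$. This gives the opposite inequality.
\end{proof}

\section{Unstructured perturbations}\label{s unstr}

Let $\B=\B^{p,\ga}$ with $\ga>0$, and put $\delta=e^{-\ga}$. Unstructured perturbations correspond to $\U_1=\B$, $\U_2=\X$, and identity operators $E$ and $D$. By \cite[Corollary 5.2]{BK},
\begin{equation}\label{e rc unstr}
\rc=(1-\delta^p)^{1/p}\Bigl(\max_{|\zeta|=1}\|\wh X_K(\zeta)\|\Bigr)^{-1}.
\end{equation}
For $p=\infty$, the factor $(1-\delta^p)^{1/p}$ and the similar factors below are read as $1$. Since the structure $E$ is now fixed, the equality $\rt=\rc$ can persist for a non-Hilbert output space.

\begin{proposition}\label{p unstr}
Let $\ga>0$. If $1\le p\le2$, then the unstructured radii $\rt$ and $\rc$ coincide for every UES system (\ref{e K}) in a Hilbert space $\X$. If $2<p\le\infty$, there is a UES system with $\X=\CC$ such that
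\[
\rt\le\frac{(1+\delta^p)^{1/p}}{(1+\delta^2)^{1/2}}\ \rc<\rc .
\]
\end{proposition}

\begin{proof}
Let $p\le2$ and $v\in\ell^2(\X)$. Put $x(n)=\sum_{k=0}^{n-1}X_K(n-1-k)v(k)$, with $x(n)=0$ for $n\le0$. Then $|(L_Kv)(n)|^p=\sum_{j\ge0}\delta^{pj}|x(n-j)|^p$. The triangle inequality in $\ell^{2/p}$ and Parseval's identity give
\[
|L_Kv|_{\ell^2}\le(1-\delta^p)^{-1/p}|x|_{\ell^2}\le(1-\delta^p)^{-1/p}\max_{|\zeta|=1}\|\wh X_K(\zeta)\|\ |v|_{\ell^2}.
\]
Now (\ref{e BK}) and (\ref{e rc unstr}) yield $\rt=\rc$.

Let $p>2$. Take $\vartheta\in(0,\pi/2)$ with $\cot\vartheta=\delta$, and define $K$ by
\[
1-\zeta\wh K(\zeta)=\Pi(\zeta):=\exp\bigl(\vartheta\,[\,\ii(3\zeta-\zeta^3)/2-\zeta^2\,]\bigr).
\]
The function $\wh K$ is entire and $\Pi$ has no zeros. So (\ref{e K}) is defined on $\B$ and is UES by \cite[Theorem 3.1]{BK}. We have $\Pi(\pm1)=e^{-\vartheta\pm\ii\vartheta}$ and
\[
\ln|\Pi(e^{\ii t})|=-\vartheta+2\vartheta\sin^2t\,(1-\sin t)\ge-\vartheta .
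\]
Hence $\rc=(1-\delta^p)^{1/p}e^{-\vartheta}$. Take $x(n)=(1+(-1)^n)/2$, $n\in\ZZ$. Then
\[
v(n):=x(n+1)-\sum_{j\ge0}K(j)x(n-j)=\tfrac12\bigl(\Pi(1)-(-1)^n\Pi(-1)\bigr).
\]
For even $n$, $|v(n)|=e^{-\vartheta}(1+\delta^2)^{-1/2}$ and $|x_n|_\B=(1-\delta^{2p})^{-1/p}$. For odd $n$, both numbers are multiplied by $\delta$. So $|v(n)|/|x_n|_\B=(1+\delta^p)^{1/p}(1+\delta^2)^{-1/2}\rc$ for all $n$. By (HB), the nondecaying function $x$ solves (\ref{e per}) with a disturbance whose norm does not exceed this number.
\end{proof}

\section{Proofs of Theorems \ref{t exact} and \ref{t sharp}: chains and flat functions}\label{s proofs}

\subsection{Reduction to an equation for the input}

For a bounded disturbance $\De(\cdot)$, define operators $W_\De(n,m)$ on $\U_2$, $n\ge m\ge0$, by
\begin{equation}\label{e W}
W_\De(m,m)=I,\qquad W_\De(n,m)=\De(n)\sum_{k=m}^{n-1}g(n-k)W_\De(k,m),\quad n>m .
\end{equation}
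By linearity, the unique solution of
\begin{equation}\label{e v}
v(n)=\De(n)\sum_{k=\tau}^{n-1}g(n-k)v(k)+f(n),\quad n\ge\tau,
\end{equation}
is
\begin{equation}\label{e var}
v(n)=\sum_{m=\tau}^nW_\De(n,m)f(m).
\end{equation}

\begin{lemma}\label{l W}
Let (A) hold.

(i) System (\ref{e per}) is UES if and only if there are $C,\beta>0$ such that $\|W_\De(n,m)\|\le Ce^{-\beta(n-m)}$ for all $n\ge m\ge0$.

(ii) If (\ref{e per}) is UES and a bounded $v:\ZZ\to\U_2$ satisfies $v(n)=\De(n)(g*v)(n)$ for $n\ge0$, then $v(n)\to0$ as $n\to+\infty$.

(iii) If a nonzero periodic $v:\ZZ\to\U_2$ satisfies $|v(n)|\le r|(g*v)(n)|$ for all $n$, then $\rt\le r$.
\end{lemma}

\begin{proof}
(i) In both cases of (A), there are $C_1,\ga_1>0$ such that
\begin{equation}\label{e fade}
|Ex_n|\le C_1\Bigl(e^{-\ga_1(n-\tau)}|x_\tau|_\B+\sum_{k=\tau+1}^ne^{-\ga_1(n-k)}|x(k)|\Bigr),\qquad n\ge\tau,
\end{equation}
for every function $x$ with $x_\tau\in\B$. Let $x$ and $x^0$ be the solutions of (\ref{e per}) and (\ref{e K}) with the same prehistory at time $\tau$. Put $v(n)=\De(n)Ex_n$. Then
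\begin{equation}\label{e x}
x(n)=x^0(n)+\sum_{k=\tau}^{n-1}X_K(n-1-k)Dv(k),
\end{equation}
so $v$ solves (\ref{e v}) with $f(n)=\De(n)Ex^0_n$. By (A) and (\ref{e fade}), $|f(n)|\le C_2e^{-\ga_2(n-\tau)}|x_\tau|_\B$ with constants $C_2,\ga_2>0$ independent of $\tau$ and $x_\tau$. If $W_\De$ decays exponentially, then (\ref{e var}) and (\ref{e x}) give bounds of the same type for $v$ and $x$.

Conversely, take $u\in\U_2$, $\tau=m+1$, and $x_\tau=\{\dots,0,0,Du\}$. Then $Ex_n^0=g(n-m)u$, and therefore $W_\De(n,m)u=\De(n)Ex_n$ for $n>m$. If (\ref{e per}) is UES, the bound for $W_\De$ follows from (\ref{e fade}).

(ii) The function $v$ solves (\ref{e v}) with $\tau=0$ and the exponentially decaying term $f(n)=\De(n)\sum_{k<0}g(n-k)v(k)$. Apply (i) and (\ref{e var}).

(iii) This follows from (HB) and (ii).
\end{proof}

\subsection{Proof of Theorem \ref{t exact}}\label{ss p exact}

\emph{Step 1: an $r$-chain produces a periodic destabilizing disturbance of norm at most $r$.}
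Let $v(0),\dots,v(m)$ be an $r$-chain. By (HB), choose $\De(1),\dots,\De(m-1)$ of rank at most one and of norm at most $r$ with $\De(n)(L_Kv)(n)=v(n)$. Since $0<|v(0)|\le r|(L_Kv)(m)|$, there is $u^*\in\U_1^*$ with
\[
u^*\bigl((L_Kv)(m)\bigr)=1,\qquad |u^*|\,|v(0)|\le r .
\]
For $|z|\le1$, let $\De_z$ be the $m$-periodic disturbance with $\De_z(n)=\De(n)$ for $1\le n<m$ and $\De_z(0)=z\,u^*(\cdot)\,v(0)$. Its values have rank at most one, and $|\De_z|_\infty\le r$. We claim that some $\De_z$ is destabilizing.

We may assume that the system with the disturbance $\De_0$ is UES. Put $w(n)=W_{\De_0}(n,0)v(0)$ for $n\ge0$ and $w(n)=0$ for $n<0$. By Lemma \ref{l W}, $w$ and $g*w$ decay exponentially. Moreover,
\[
w(n)=v(n)\ \ (0\le n<m),\qquad w(km)=0\ \ (k\ne0),\qquad w(n)=\De_0(n)(g*w)(n)\ \ (n\ne0).
\]
The scalar function
\[
a(\la)=\sum_{k\ge1}\la^k\,u^*\bigl((g*w)(km)\bigr)
\]
is analytic in a neighborhood of the closed unit disc, and $a'(0)=1$. By Cauchy's estimate, $|a(\la)|\ge1$ for some $\la\in\TT$. Fix this $\la$ and put
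\[
z=1/a(\la),\qquad V(n)=\sum_{k\in\ZZ}\la^kw(n+km),\quad n\in\ZZ .
\]
Then $V(n+m)=\la^{-1}V(n)$ and $V(0)=v(0)\ne0$. So $V$ is bounded and does not tend to zero. By absolute convergence, $(g*V)(n)=\sum_k\la^k(g*w)(n+km)$. This gives $V(n)=\De_z(n)(g*V)(n)$ when $m$ does not divide $n$. For $n=0$,
\[
\De_z(0)(g*V)(0)=z\,a(\la)\,v(0)=V(0).
\]
The same equality at the other multiples of $m$ follows from $V(n+m)=\la^{-1}V(n)$. By Lemma \ref{l W} (ii), $\De_z$ is destabilizing. In particular, $\rt\le s_N$ for all $N$.

\emph{Step 2: decay during the first $N$ steps.}
By Theorem \ref{t BK} and Young's inequality, $\rt\ge(\sum_j\|g(j)\|)^{-1}>1/M$. Hence $s_N>1/M$. Fix $r\in(1/M,s_N)$ and define
\[
\theta=\frac{\ln(Mr)}{\ln(Mr)+\nu N}\in(0,1),\qquad r'=r^{1-\theta}M^{-\theta}.
\]
Then
\begin{equation}\label{e r'}
Mr'=e^{\theta\nu N},\qquad \frac1{\ln(Mr')}=\frac1{\ln(Mr)}+\frac1{\nu N}\,.
\end{equation}
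Let $|\De|_\infty\le r'$. For $m\ge0$ and $1\le k\le N$, consider the operator-valued polynomial
\[
z\mapsto W_{z\De/r'}(m+k,m).
\]
On the circle $|z|=1/M$, its norm is at most $e^{-\nu k}$. This follows from (\ref{e W}) by induction, because $\sum_je^{\nu j}\|g(j)\|\le M$. On the circle $|z|=r$, its norm is at most $1$. Otherwise, for a suitable $u\in\U_2$, the vectors $W_{z\De/r'}(m+n,m)u$, $0\le n\le k$, would form an $r$-chain, contrary to $r<s_N$. Hadamard's three circles theorem, applied at $z=r'$, gives
\begin{equation}\label{e short}
\|W_\De(m+k,m)\|\le e^{-\theta\nu k},\qquad m\ge0,\quad 0\le k\le N .
\end{equation}

\emph{Step 3: decay at all times.}
For $l>N$, put $b(l)=r'\sum_{k=0}^N\|g(l-k)\|e^{-\theta\nu k}$. A given $j\ge1$ occurs as $l-k$ for at most $j$ pairs with $0\le k\le N<l$, and in each such pair $k\ge N+1-j$. Therefore, by (\ref{e r'}),
\[
\sum_{l>N}b(l)\le r'\sum_{j\ge1}j\,\|g(j)\|\,e^{-\theta\nu(N+1-j)}\le Mr'e^{-\theta\nu(N+1)}=e^{-\theta\nu}<1 .
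\]
Since also $\sum_le^{\nu l}b(l)<\infty$, there is $\beta\in(0,\theta\nu]$ with $\sum_{l>N}e^{\beta l}b(l)\le1$.

For $n\ge\tau:=m+N+1$, the function $W_\De(\cdot,m)$ solves (\ref{e v}) with
\[
f(n)=\De(n)\sum_{k=0}^Ng(n-m-k)W_\De(m+k,m).
\]
By (\ref{e short}), $\|f(n)\|\le b(n-m)$. So (\ref{e var}) gives
\[
\|W_\De(n,m)\|\le\sum_{l=N+1}^{n-m}\|W_\De(n,m+l)\|\,b(l),\qquad n-m>N .
\]
Induction on $n-m$, starting from (\ref{e short}), yields $\|W_\De(n,m)\|\le e^{-\beta(n-m)}$ for all $n\ge m\ge0$. By Lemma \ref{l W} (i), system (\ref{e per}) is UES. Thus $\rt\ge r'$.

Letting $r\uparrow s_N$ in (\ref{e r'}), we obtain the right inequality of (\ref{e rate}). The left one follows from Step 1. This proves (ii), and (i) follows on letting $N\to\infty$. Finally, if $r>\rt$, an $r$-chain exists by (i), and Step 1 gives (iii). \qed

\subsection{Flat almost extremal functions for the Fourier transform}\label{ss flat}

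The constant $\Phi(\U)$ is defined through mean values. The next statement shows that it can be approached by pointwise inequalities.

\begin{proposition}\label{p flat}
Let $0<A<\Phi(\U)$, and let $Q$ be a positive integer. Then there are $N$ coprime to $2Q$ and $F:\ZZ_N\to\U$ such that
\[
|F(n)|\ge A\quad\text{and}\quad|(\F F)(\xi)|\le1\qquad\text{for all }n,\xi\in\ZZ_N .
\]
\end{proposition}

We need two lemmas. The first is a known fact on cyclotomic classes, which goes back to \cite{W72}. We include its short derivation from Weil's bound.

\begin{lemma}\label{l tile}
Let $\pi_1,\dots,\pi_k$ be distinct integers, $k\ge2$. Let $R=kT+1$ be a sufficiently large prime, and let $\rho\in\ZZ_R$ have multiplicative order $T$. Then there is $n_0\in\ZZ_R$ such that $(l,t)\mapsto\rho^t(n_0+\pi_l)$ is a bijection from $\{1,\dots,k\}\times\ZZ_T$ onto $\ZZ_R\setminus\{0\}$.
\end{lemma}

\begin{proof}
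Let $\chi$ be a multiplicative character of order $k$ modulo $R$, with $\chi(0)=0$. Its kernel is generated by $\rho$. Put $\eta=e^{2\pi\ii/k}$. It suffices to find $n_0$ with $\chi(n_0+\pi_l)=\eta^l$ for all $l$. The number of such points is
\[
k^{-k}\sum_{e_1,\dots,e_k=0}^{k-1}\eta^{-\sum_lle_l}\sum_{n\notin\{-\pi_1,\dots,-\pi_k\}}\chi\Bigl(\prod_l(n+\pi_l)^{e_l}\Bigr).
\]
Weil's bound \cite[Theorem 5.41]{LN} states that $|\sum_{n\in\ZZ_R}\chi(h(n))|\le(d-1)\sqrt R$ for every monic polynomial $h$ that has $d\ge1$ distinct roots and is not a $k$-th power. For large $R$ the $\pi_l$ are distinct modulo $R$, so the bound applies whenever some $e_l\ne0$. Hence the number in question is $k^{-k}R+O(\sqrt R)$, which is positive for large $R$.
\end{proof}

The second lemma makes the norm of a function almost constant while keeping control of two norms of its transform.

\begin{lemma}\label{l flat}
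Let $f:\ZZ_{N_0}\to\U$ be nonzero, let $\ep>0$, and let $Q$ be a positive integer. Then there are $N$ coprime to $2Q$ and $F:\ZZ_N\to\U$ such that
\[
\max_n\bigl|\,|F(n)|-|\F f|_2\bigr|<\ep,\qquad |\F F|_\infty<|f|_\infty+\ep,\qquad |\F F|_2>|f|_2-\ep .
\]
\end{lemma}

\begin{proof}
Put $\sigma=|\F f|_2$.

\emph{Step 1: passage to a trigonometric polynomial.}
Consider the step function on $\TT$ equal to $f(n)$ at $e^{2\pi\ii t}$ for $n/N_0\le t<(n+1)/N_0$. Its $L^2$-norm (for the normalized measure) is $|f|_2$, and its $L^\infty$-norm is $|f|_\infty$. Its $s$-th Fourier coefficient is $\sqrt{N_0}\,\beta_s(\F f)(-s)$, where $\beta_s=\int_0^{1/N_0}e^{-2\pi\ii st}\,dt$. Parseval's identity, applied in the case where $f$ is a scalar character, shows that the sum of $|\beta_s|^2$ over each residue class modulo $N_0$ is $N_0^{-2}$. So, for our $f$, the $\ell^2$-norm of the sequence of Fourier coefficients equals $\sigma$.

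Fej\'er means do not increase the $L^\infty$-norm, they converge in $L^2(\TT,\U)$, and the $\ell^2$-norms of their coefficients tend to $\sigma$. Hence there is $P(\zeta)=\sum_{s\in S}a_s\zeta^s$, with a finite nonempty $S\subset\ZZ$ and all $a_s\ne0$, such that
\begin{equation}\label{e P}
\Bigl|\Bigl(\sum_{s\in S}|a_s|^2\Bigr)^{1/2}-\sigma\Bigr|<\ep,\qquad |P|_{L^\infty}<|f|_\infty+\ep,\qquad |P|_{L^2}>|f|_2-\ep .
\end{equation}
Adding one sufficiently small term if necessary, we assume that $S$ has an even number of elements.

By the prime number theorem, as $Y\to\infty$ one can choose distinct primes $m_s\sim Y/|a_s|^2$, $s\in S$. For such primes the numbers
\[
\sigma_s:=|a_s|\Bigl(m_s\sum_{s'\in S}\frac1{m_{s'}}\Bigr)^{1/2}
\]
tend to $(\sum_{s'}|a_{s'}|^2)^{1/2}$. We fix distinct primes $m_s$ not dividing $2Q$ such that
\begin{equation}\label{e sigma}
|\sigma_s-\sigma|<\ep\quad\text{for all }s\in S .
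\end{equation}

\emph{Step 2: overlapping affine copies of $S$.}
Let $H=\prod_{s\in S}\ZZ_{m_s}$. A \emph{line of direction $s$} is a subset of $H$ obtained by fixing all coordinates except the $s$-th. The total number of lines is $k=\sum_s|H|/m_s$. It is even, being the sum of an even number of odd terms.

Introduce integer parameters $\alpha_s(i)$, where $s\in S$ and $i\in\ZZ_{m_s}$. For $j=(j_s)\in H$, put
\[
\la_j=\sum_{s'\in S}\alpha_{s'}(j_{s'}),\qquad \mu_j=-\sum_{s'\in S}s'\alpha_{s'}(j_{s'}).
\]
If $\Lambda$ is the line of direction $s$ through $j$, the number
\begin{equation}\label{e pi}
\pi_\Lambda:=\mu_j+\la_js=\sum_{s'\ne s}(s-s')\alpha_{s'}(j_{s'})
\end{equation}
depends only on $\Lambda$. Regard $\la_j$ and $\pi_\Lambda$ as linear forms in the parameters. The forms $\la_j$ are nonzero. The forms $\pi_\Lambda$ are pairwise different, since the set of parameters occurring in $\pi_\Lambda$ determines $\Lambda$. Avoiding finitely many hyperplanes, we fix integer values of the parameters for which all $\la_j$ are nonzero and the $k$ integers $\pi_\Lambda$ are distinct.

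\emph{Step 3: the choice of the group.}
Put $Q'=2Q|H|$. For every prime divisor of $Q'$, at least one of the numbers $1\pm k$ is not divisible by it; for the prime $2$ this holds because $k$ is even. By the Chinese remainder theorem, there is $T_0$ such that $T_0$ and $kT_0+1$ are both coprime to $Q'$. By Dirichlet's theorem, there are arbitrarily large primes $R\equiv kT_0+1\pmod{kQ'}$. They have the form $R=kT+1$ with $T$ coprime to $Q'$. The numbers $R$, $T$, and $m_s$ are then pairwise coprime. So
\[
\ZZ_R\times H\times\ZZ_T
\]
is a cyclic group whose order $N$ is coprime to $2Q$.

Take such an $R$ larger than all $|\la_j|$ and large enough for Lemma \ref{l tile} to apply to the numbers $\pi_\Lambda$. Every nonzero $n\in\ZZ_R$ has a unique representation
\begin{equation}\label{e repr}
n=\rho^t(n_0+\pi_\Lambda),\qquad t\in\ZZ_T,\quad \Lambda\text{ a line in }H .
\end{equation}

\emph{Step 4: the function $F$.}
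Let $c(j)=\prod_sc_{m_s}(j_s)$, and fix $u\in\U$ with $|u|=\sigma$. Define $\Psi:\ZZ_R\times H\times\ZZ_T\to\U$ as follows. If $n$ is given by (\ref{e repr}) and $\Lambda$ has direction $s$, put
\[
\Psi(n,j,t')=\begin{cases}c(j)\,a_s,& j\in\Lambda\text{ and }t'=t,\\ 0,&\text{otherwise}.\end{cases}
\]
For $n=0$, put $\Psi(0,j,t')=R^{-1/2}c(j)c_T(t')u$. Let $\F_1$ be the Fourier transform in the first variable and $\F_2$ the transform in the remaining variables. Set
\[
F=\sqrt R\,\F_2^{-1}\Psi,\qquad\text{so that}\qquad \F F=\sqrt R\,\F_1\Psi .
\]

By (\ref{e chirp}), $|F(0,\cdot,\cdot)|\equiv\sigma$. Let $n\ne0$ be given by (\ref{e repr}). Up to a constant of modulus one, $\Psi(n,\cdot,\cdot)$ is the product of $c_{m_s}(j_s)a_s$ and of unit point masses in all the other variables. Hence, by (\ref{e chirp}) and the equalities $k/|H|=\sum_{s'}1/m_{s'}$ and $kT=R-1$,
\[
|F(n,\cdot,\cdot)|\equiv|a_s|\Bigl(\frac{R\,m_s}{|H|\,T}\Bigr)^{1/2}=\sigma_s\Bigl(\frac R{R-1}\Bigr)^{1/2}.
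\]
Together with (\ref{e sigma}), this gives the first assertion for large $R$.

Put $\omega=e^{2\pi\ii/R}$. Exactly one line of each direction passes through $j$. So (\ref{e pi}) gives
\[
(\F F)(\xi,j,t)=\sum_{n\in\ZZ_R}\omega^{\xi n}\Psi(n,j,t)
=c(j)\,\omega^{\xi\rho^t(n_0+\mu_j)}P\bigl(\omega^{\xi\rho^t\la_j}\bigr)+\Psi(0,j,t).
\]
The last term has norm $\sigma/\sqrt R$. For fixed $j$ and $t$, the point $\omega^{\xi\rho^t\la_j}$ runs once through all $R$-th roots of unity as $\xi$ runs through $\ZZ_R$. Therefore
\[
|\F F|_\infty\le|P|_{L^\infty}+\frac\sigma{\sqrt R},\qquad
|\F F|_2\ge\Bigl(\frac1R\sum_{\xi\in\ZZ_R}|P(\omega^\xi)|^2\Bigr)^{1/2}-\frac\sigma{\sqrt R}\,.
\]
The Riemann sum tends to $|P|^2_{L^2}$ as $R\to\infty$. By (\ref{e P}), the other two assertions hold for large $R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p flat}]
Choose $f$ with $|\F f|_2=1$ and $A':=|f|_2>A$. Take $\ep>0$ such that $A'-2\ep\ge(1+2\ep)A$. Lemma \ref{l flat} gives a function $f_1$ with
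\[
|f_1|_\infty<1+\ep,\qquad |\F f_1|_2>A'-\ep .
\]
A second application of the lemma, now to $f_1$, gives $f_2:\ZZ_N\to\U$ with $N$ coprime to $2Q$ and
\[
\min_n|f_2(n)|>A'-2\ep,\qquad |\F f_2|_\infty<1+2\ep .
\]
The function $F=f_2/(1+2\ep)$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{t sharp}}\label{ss p sharp}

If $v$ is $N$-periodic and $\omega=e^{2\pi\ii/N}$, then $g*v$ is $N$-periodic and
\begin{equation}\label{e mult}
\F(g*v)(\xi)=\wh g(\omega^\xi)\,(\F v)(\xi),\qquad \xi\in\ZZ_N .
\end{equation}

\emph{Step 1: the proof of (i).}
We may assume that $C:=\Phi(\U_1)\Phi(\U_2)/\rc$ is finite. By Theorem \ref{t BK}, $\max_\TT\|\wh g\|=1/\rc$. So (\ref{e mult}) gives $|g*v|_2\le C|v|_2$ for periodic $v$. Now let $v$ be a finitely supported input, extended by zero to $n<0$. Apply the last inequality to its periodization $\sum_kv(\cdot+kN)$. The convolution of this function with $g$ is the periodization of the summable sequence $L_Kv$. Multiplying by $\sqrt N$ and letting $N\to\infty$, we get $|L_Kv|_{\ell^2}\le C|v|_{\ell^2}$. By density and Theorem \ref{t BK}, $\rt\ge1/C$.

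\emph{Step 2: a periodic input and output.}
Write $A=A_1A_2$ with $0<A_i<\Phi(\U_i)$. Apply Proposition \ref{p flat} to $\U_1$ with $Q=1$, obtaining a period $N_1$, and then to $\U_2$ with $Q=N_1$. This gives coprime odd $N_1,N_2$ and functions $F_i:\ZZ_{N_i}\to\U_i$ with $|F_i(\cdot)|\ge A_i$ and $|(\F F_i)(\cdot)|\le1$ everywhere. Put $N=N_1N_2$. On $\ZZ_N\cong\ZZ_{N_1}\times\ZZ_{N_2}$, define
\[
y(n_1,n_2)=A_2\,c_{N_2}(n_2)F_1(n_1),\qquad v(n_1,n_2)=c_{N_1}(n_1)(\F F_2)(n_2).
\]
By (\ref{e chirp}) and the equality $(\F^2F_2)(n)=F_2(-n)$, for all $n,\xi\in\ZZ_N$,
\begin{equation}\label{e yv}
|v(n)|\le1,\qquad |y(n)|\ge A,\qquad |(\F y)(\xi)|\le A_2\le|(\F v)(\xi)| .
\end{equation}

\emph{Step 3: a system that transforms $v$ into $y$.}
Choose $u_\xi^*\in\U_2^*$ with $u^*_\xi((\F v)(\xi))=1$ and $|u_\xi^*|\le1/A_2$. The operators $G_\xi=u_\xi^*(\cdot)(\F y)(\xi)$ have norm at most $1$ and map $(\F v)(\xi)$ to $(\F y)(\xi)$. We interpolate them by means of the Fej\'er kernel
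\[
\kappa(\zeta)=N^{-2}\sum_{a,b=0}^{N-1}\zeta^{a-b}.
\]
It is nonnegative on $\TT$, equals $1$ at $\zeta=1$, and vanishes at the other $N$-th roots of unity. Also, $\sum_{\xi\in\ZZ_N}\kappa(\zeta\omega^{-\xi})\equiv1$. Take $\X=\CC^N$, $K=0$, and
\[
Du=\bigl(u_\xi^*(u)\bigr)_{\xi\in\ZZ_N},\qquad
\wh E(\zeta)\psi=\zeta^{N-1}\sum_{\xi\in\ZZ_N}\kappa(\zeta\omega^{-\xi})\,\psi_\xi\,(\F y)(\xi),\quad\psi\in\CC^N .
\]
Since $\wh E$ is a polynomial, the finite sum $E\vphi=\sum_jE(j)\vphi^{[-j]}$ defines a bounded operator on each phase space, and (A) holds. For this system,
\[
\wh g(\zeta)=\zeta^N\sum_{\xi\in\ZZ_N}\kappa(\zeta\omega^{-\xi})G_\xi .
\]
On $\TT$ the sum is a convex combination of contractions. So $\rc\ge1$ by Theorem \ref{t BK}. On the other hand, $\wh g(\omega^\xi)=G_\xi$, and (\ref{e mult}) gives $g*v=y$. By (\ref{e yv}), $v\ne0$ and $|v(n)|\le A^{-1}|(g*v)(n)|$ for all $n$. Lemma \ref{l W} (iii) yields $\rt\le1/A$. \qed

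\section{An application and examples}\label{s ex}

\subsection{A stability test with the best constant}

Let $E(j)\in\LL(\X,\U)$ and $\De(n)\in\LL(\U,\X)$. The system
\begin{equation}\label{e dec}
x(n+1)=\De(n)\sum_{j=0}^{+\infty}E(j)x(n-j),\qquad n\ge0,
\end{equation}
is (\ref{e per}) with $K=0$, $\U_1=\U$, $\U_2=\X$, and $D=I$. Here $g(j)=E(j-1)$, so every finitely supported kernel $g(1),g(2),\dots$ is realized by a system of this form. For Hilbert spaces, a test of the following type was given in \cite[Section 7.1]{BK}.

\begin{corollary}
Let $\Phi(\X)$ and $\Phi(\U)$ be finite, and let $E(\cdot)$ decay exponentially. Then (\ref{e dec}) is UES in the phase space $\Bo^{\infty,0}$ whenever
\[
\Phi(\X)\Phi(\U)\ |\De|_\infty\ \max_{|\zeta|=1}\|\wh E(\zeta)\|<1 .
\]
For no pair $\X,\U$ can the factor $\Phi(\X)\Phi(\U)$ be replaced by a smaller number.
\end{corollary}

\begin{proof}
The test is Theorem \ref{t sharp} (i). By (\ref{e BK}) and (\ref{e exact}), both radii depend only on $g$. So the kernels of Theorem \ref{t sharp} (ii), realized in the form (\ref{e dec}), show that the factor is the best possible.
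\end{proof}

\subsection{Examples}

In both examples the kernel $g$ is realized in the form (\ref{e dec}).

\begin{example}\label{ex gaps}
Let $1\le d\le h$ be integers, $\U_2=\ell^1_h$, and $\U_1=\ell^\infty_{h^2}$. Put $b_t=1$ for $0\le t<d$ and $b_t=1/h$ for $d\le t<h^2$. Define $y=g*v$ in coordinates by
\[
z(n)=\sum_{s=1}^hv_s(n-s),\qquad y_t(n)=b_t\,z(n-t),\quad 0\le t<h^2 .
\]
We claim that
\[
\rc=1,\qquad \frac1{4d+4}\le\rt\le\frac1d,\qquad \sup_{1\le q\le\infty}\|L_K\|^{-1}_{\ell^q\to\ell^q}\le\frac1{\sqrt h}\,.
\]
So, for $h=d^4$, each of the two inequalities in (\ref{e BK}) loses a factor at least of the order of $d$.

The matrix $\wh g(\zeta)$ has the entries $b_t\zeta^{t+s}$. Its norm from $\ell^1_h$ to $\ell^\infty_{h^2}$ is the largest modulus of an entry. Hence $\rc=1$.

Let $e_1,\dots,e_h$ be the standard basis of $\U_2$. Take $v(n)=e_s$, where $s\in\{1,\dots,d\}$ and $d$ divides $n+s$. Then $z(n)=d$ at the multiples of $d$, and $z(n)=0$ elsewhere. So $|y(n)|=d$ for all $n$, and $\rt\le1/d$ by Lemma \ref{l W} (iii).

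For a finitely supported $f$, let $[f]$ be the largest sum of $|f(n)|$ over $h$ consecutive integers. Then $[z]\le2[v]$ and $|y(n)|\le\sum_{t<d}|z(n-t)|+[z]/h$. Hence $[y]\le2(d+1)[v]$. Let $v$ be an $r$-chain with $|v(0)|=1$, extended by zero, and let $v'$ be obtained from $v$ by replacing $v(0)$ with $0$. Then
\[
1\le[v']\le r[y]\le2(d+1)r\,(1+[v'])\le4(d+1)r\,[v'] .
\]
Thus $r\ge1/(4d+4)$, and Theorem \ref{t exact} gives the lower bound for $\rt$.

Finally, take $v(h-s)=e_s$ for $1\le s\le h$, and $v(n)=0$ otherwise. Then $z(h)=h$, and $z$ vanishes elsewhere. So $|v|_{\ell^q}=h^{1/q}$ and $|y|_{\ell^q}=h\,|b|_{\ell^q}\ge\max\{h,h^{2/q}\}$. It follows that $\|L_K\|_{\ell^q\to\ell^q}\ge\max\{h^{1-1/q},h^{1/q}\}\ge\sqrt h$ for every $q$.
\end{example}

\begin{example}\label{ex rate}
Let $\U_1=\U_2=\CC$, $g(1)=g(2)=1$, and $g(j)=0$ otherwise. Then $\rt=\rc=1/2$, so $r$-chains exist only for $r\ge1/2$. An $r$-chain with $|v(0)|=1$ satisfies $|v(n)|\le(2r)^nh_n$, where $h_0=1$, $h_1=1/2$, and $h_n=(h_{n-1}+h_{n-2})/2$. Since $h_n\le3/4$ for $n\ge1$, a chain of length at most $N$ requires $(2r)^N\ge4/3$. Therefore
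\[
s_N-\rt\ \ge\ \frac{(4/3)^{1/N}-1}2\ \ge\ \frac{\ln(4/3)}{2N}\,.
\]
The order of convergence in Theorem \ref{t exact} (ii) is thus optimal already for scalar systems.
\end{example}

\end{document}
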